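# Strong normalization modulo a finite rewrite system for intuitionistic Zermelo–Fraenkel set theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dowek and Miquel presented intuitionistic Zermelo set theory, extended with Strong Extensionality and Transitive Closure, by rewrite rules alone, so that proofs strongly normalize. They asked whether Transitive Closure can be removed and whether Collection can be added. We answer both questions positively. In particular, full IZF has an axiom-free conservative presentation by a finite, confluent and terminating rewrite system. Its proofs strongly normalize if and only if ZF is 1-consistent, and no presentation can do with a weaker hypothesis. Through double negation we also treat ZFC + GCH.

## 1. Introduction

### 1.1 Setting

A *rewrite system* $R$ over a many-sorted first-order signature rewrites terms to terms and atomic formulas to formulas. It is *convergent* if it is confluent and terminating. We write $\equiv$ for the congruence it generates. We write $\Gamma\vdash_R A$ for derivability in intuitionistic natural deduction with formulas identified up to $\equiv$. There are no axioms, not even for equality.

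Proof terms and their reductions are those of [4, 5, 6]. A proof term is a variable, an elimination, or one of the *introductions*
$$I,\quad \lambda\alpha.\pi,\quad \langle\pi,\sigma\rangle,\quad \mathrm{inl}\,\pi,\quad \mathrm{inr}\,\pi,\quad \lambda x.\pi,\quad \langle t,\pi\rangle .$$
A reduction step $\triangleright$ contracts, anywhere in a term, an elimination whose main premise is the matching introduction. We say that $R$ has *strong proof normalization* if every proof of every sequent $\Gamma\vdash_R A$ is strongly normalizing (SN).

Let $\mathcal L=\{=,\in\}$. The system $R$ *presents* an $\mathcal L$-theory $T$ if its signature contains $\mathcal L$ and, for every $\mathcal L$-sentence $A$,
$$T\vdash A\iff{}\vdash_R A .$$

The intuitionistic theory IZ consists of the equality axioms, Extensionality, Pairing, Union, Powerset, full Separation and Infinity. As in [4], Infinity is $\exists c\,\mathrm{Ind}(c)$, where $\mathrm{Ind}(c)$ says that $c$ contains every empty set and every successor of one of its elements. Put $\mathrm{Nat}(z):=\forall c\,(\mathrm{Ind}(c)\Rightarrow z\in c)$.

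We consider five optional principles. In the schemes, $F$ is any $\mathcal L$-formula, possibly with parameters.

- **TC:** $\forall a\exists t\,(a\subseteq t\wedge \mathrm{Trans}(t))$, where $\mathrm{Trans}(t)$ says that $t$ is transitive.
- **SExt:** $\mathrm{Bis}(F)\Rightarrow\forall x\forall y\,(F(x,y)\Rightarrow x=y)$. Here $\mathrm{Bis}(F)$ says that $F(x,y)$ always implies $\forall x'{\in}x\,\exists y'{\in}y\,F(x',y')$ and $\forall y'{\in}y\,\exists x'{\in}x\,F(x',y')$.
- **∈-Ind:** $\mathrm{Prog}(F)\Rightarrow\forall x\,F(x)$, where $\mathrm{Prog}(F):=\forall x\,((\forall u{\in}x\,F(u))\Rightarrow F(x))$.
- **Repl:** $(\forall x{\in}a\,\exists! y\,F)\Rightarrow\exists b\,\forall x{\in}a\,\exists y{\in}b\,F$.
- **Coll:** $(\forall x{\in}a\,\exists y\,F)\Rightarrow\exists b\,\forall x{\in}a\,\exists y{\in}b\,F$.

Thus $\mathrm{IZ}^{\rm st}$ is IZ + TC + SExt, $\mathrm{IZF}_R$ is IZ + ∈-Ind + Repl, and IZF is IZ + ∈-Ind + Coll. Adding excluded middle to IZ and IZF gives Z and ZF. A theory is *1-consistent* if every $\Sigma^0_1$ sentence it proves is true.

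### 1.2 Previous results

Dowek and Miquel [4] present $\mathrm{IZ}^{\rm st}$ by an infinite rewrite system. They prove strong proof normalization assuming that a *second-order* version of $\mathrm{IZ}^{\rm st}$ is 1-consistent. They leave open the removal of TC and the addition of Collection, Choice or the continuum hypothesis. To my knowledge, theirs is the best previous result of this kind for Zermelo-style set theories.

There are related results in other frameworks.

- Miquel [15] realizes the proofs of IZF by strongly normalizing λ-terms. He translates IZF into a type theory extended with special subtyping principles, rather than presenting it by rewrite rules.
- Moczydłowski [16] proves *weak* normalization for $\mathrm{IZF}_R$, in a calculus with additional proof constructors for the axioms.
- Burel [1] presents consistent finite classical theories by rewrite systems that admit cut; see also the survey [3]. This concerns polarized rewriting and classical cut admissibility, not termination of proof reduction.

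### 1.3 New results

Let $T$ be IZ together with any subset of the five principles. Call $T$ *large* if it includes Repl or Coll. Let $U$ be ZF if $T$ is large, and Z otherwise.

**Theorem 1.** There is an explicit rewrite system $R_T$ such that:

1. $R_T$ is finite and convergent;
2. $R_T$ presents $T$;
3. for each proof $\pi$ modulo $R_T$, in any context, $U$ proves that $\pi$ is SN.

Consequently $R_T$ has strong proof normalization if $U$ is 1-consistent.

This covers IZ itself, $\mathrm{IZF}_R$ and IZF. For $\mathrm{IZ}^{\rm st}$, it replaces the infinite system of [4] by a finite one, and the second-order theory in the hypothesis by first-order Z. (ZFC proves that Z is 1-consistent.) For IZF the hypothesis is optimal.

**Theorem 2.** The following are equivalent:

1. ZF is 1-consistent;
2. $R_{\rm IZF}$ has strong proof normalization;
3. IZF has some confluent presentation in which every theorem has a normal proof.

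Choice cannot be added in intuitionistic logic, but it can be added after Kolmogorov's double negation translation $A\mapsto A^{\neg\neg}$.

**Theorem 3.** (a) No consistent recursively enumerable extension of IZ + AC has a confluent presentation in which every theorem has a normal proof.

(b) Let $\psi$ be a sentence that ZF proves to hold in the constructible universe $L$, for example AC ∧ GCH. There is a finite convergent $R$ such that, for all $\mathcal L$-sentences $A$, we have $\mathrm{ZF}+\psi\vdash A$ iff $\vdash_R A^{\neg\neg}$. If ZF is 1-consistent, $R$ has strong proof normalization.

### 1.4 Method

The proof has two main ingredients.

*Guards.* A recursive definition unfolds only after the rewrite system has checked a certificate that one set lies below another. In the model used for conservativity, all guards are true. In the model used for normalization, they express a rank order. Guarded recursion also yields induction, by an argument in the style of Löb's theorem.

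*Automorphisms.* Terms cannot depend on proofs, so a collecting set cannot be computed from a proof of $\forall x{\in}a\,\exists y\,F$. Instead we add symbols for automorphisms of the universe that fix the parameters and move any witness $y$ into one set chosen in advance.

Several tools are borrowed. Premodels are due to Dowek and Werner [6], after Tait and Girard, and relative normalization is from [5]. The recursive definition of equality over an intensional membership follows Friedman [8] and Krivine [14]. The finite coding of schemes is in the spirit of Kirchner [13]. Section 4.1 adapts to intuitionistic logic the back-and-forth construction of automorphisms of recursively saturated models that fix an initial segment. That construction goes back to Smoryński, Kotlarski and Vencovská for arithmetic; see [7] for set theory.

## 2. The rewrite system

Coll implies Repl, and Repl implies TC by the usual recursion on $\omega$. We therefore assume that every large $T$ includes TC.

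The sorts are Set (the sort of $\mathcal L$), Idx, Code, Env, Bool, Cert and Pred.

### 2.1 Codes of formulas

The sort Idx has constructors $0$ and $n^+$. The sort Env has constructors $\mathsf{nil}$ and $x::e$, with $x$ of sort Set. A lookup symbol $e[n]$ has the rules
$$(x::e)[0]\to x,\qquad (x::e)[n^+]\to e[n].$$

The sort Code has constructors $n\mathbin{\dot\in}n'$ and $n\mathbin{\dot=}n'$, and one dotted constructor for each connective and quantifier. The predicate $\mathrm{Sat}(c,e)$ has the rules
$$\begin{aligned}
\mathrm{Sat}(n\mathbin{\dot\in}n',e)&\to e[n]\in e[n'], & \mathrm{Sat}(n\mathbin{\dot=}n',e)&\to e[n]=e[n'],\\
\mathrm{Sat}(\dot\top,e)&\to\top, & \mathrm{Sat}(\dot\bot,e)&\to\bot,\\
\mathrm{Sat}(c\mathbin{\dot\star}c',e)&\to \mathrm{Sat}(c,e)\star\mathrm{Sat}(c',e), & \mathrm{Sat}(\dot Qc,e)&\to Qx\,\mathrm{Sat}(c,x::e),
\end{aligned}$$
for $\star\in\{\wedge,\vee,\Rightarrow\}$ and $Q\in\{\forall,\exists\}$.

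Closed codes are just $\mathcal L$-formulas in de Bruijn notation. Every $F(x_0,\dots,x_k)$ is congruent to $\mathrm{Sat}(c,x_0::\dots::x_k::\mathsf{nil})$ for some closed code $c$.

### 2.2 Guards

We take a constant $1$ and a binary operation $\cdot$ on Bool, a predicate $H$ on Pred × Bool, and functions
$$\mathsf{same}:\mathrm{Set}^2\to\mathrm{Bool},\qquad \mathsf{lt}:\mathrm{Cert}\times\mathrm{Set}^2\to\mathrm{Bool},\qquad \mathsf k:\mathrm{Bool}\to\mathrm{Pred}.$$
Finitely many formulas $A$ will be *quoted*. Each of them has a symbol $\mathsf q_A(\bar x)$ of sort Pred, where $\bar x$ lists the free variables of $A$.

We use the following abbreviations, in which $q$ has sort Pred and $d$ has sort Cert:
$$\begin{aligned}
\mathrm{True}(\beta)&:=\forall q\,(H(q,\beta)\Leftrightarrow H(q,1)),\\
s\prec t&:=\exists d\;\mathrm{True}(\mathsf{lt}(d,s,t)),\\
[s\prec t]A&:=\exists d\,\big(\mathrm{True}(\mathsf{lt}(d,s,t))\wedge H(\mathsf q_A(\bar x),\mathsf{lt}(d,s,t))\big).
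\end{aligned}$$
The corresponding rules are
$$1\cdot\beta\to\beta,\qquad \mathsf{same}(x,x)\to1,\qquad H(\mathsf k(\beta'),\beta)\to\mathrm{True}(\beta\cdot\beta'),\tag{G1}$$
$$H(\mathsf q_A(\bar x),1)\to A.\tag{G2}$$

Below we list finitely many *clauses*. A clause $\kappa$ is a formula
$$s_1\prec t_1\wedge\dots\wedge s_n\prec t_n\Rightarrow s\prec t\qquad(n\ge0)$$
with variables $\bar x$. It is not an axiom. It contributes a symbol $\mathsf r_\kappa(\bar x,d_1,\dots,d_n)$ of sort Cert and the rule
$$\mathsf{lt}(\mathsf r_\kappa(\bar x,\bar d),u,v)\to \mathsf{same}(u,s)\cdot\mathsf{same}(v,t)\cdot\mathsf{lt}(d_1,s_1,t_1)\cdots\mathsf{lt}(d_n,s_n,t_n)\cdot1,\tag{G3}$$
with products associated to the right. The first clause is transitivity:
$$x\prec y\wedge y\prec z\Rightarrow x\prec z.$$

### 2.3 Membership and equality

Let $M$ be a binary predicate on Set, and put $u\mathrel\varepsilon x:=u\prec x\wedge M(u,x)$. The rules are
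$$x\in y\to\exists v\,(v\mathrel\varepsilon y\wedge x=v),\tag{R1}$$
$$\begin{aligned}x=y\to{}&\forall u\,\big(u\mathrel\varepsilon x\Rightarrow\exists v\,(v\mathrel\varepsilon y\wedge[u\prec x][v\prec y]\,u=v)\big)\\ {}\wedge{}&\forall v\,\big(v\mathrel\varepsilon y\Rightarrow\exists u\,(u\mathrel\varepsilon x\wedge[u\prec x][v\prec y]\,u=v)\big).\end{aligned}\tag{R2}$$

### 2.4 Automorphisms

If $T$ is large, add symbols $J^+,J^-:\mathrm{Set}^3\to\mathrm{Set}$. When $t$ and $y$ are understood, write $gx$ for $J^+(t,y,x)$ and $g^{-1}x$ for $J^-(t,y,x)$. Add the rules
$$g(g^{-1}x)\to x,\quad g^{-1}(gx)\to x,\quad M(z,gx)\to M(g^{-1}z,x),\quad M(z,g^{-1}x)\to M(gz,x),\tag{R3}$$
and the clauses $u\prec x\Rightarrow gu\prec gx$ and $u\prec x\Rightarrow g^{-1}u\prec g^{-1}x$.

If $T$ includes Coll, also add a binary predicate $K$ on Set and the rule
$$K(J^+(t,y,y),t)\to\top.\tag{R4}$$

### 2.5 Set formers

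Each row of the following table contributes a symbol $f$ of sort Set, the clauses shown, and the rule
$$M(z,f(\bar x))\to[z\prec f(\bar x)]\,\theta_f(z,\bar x).\tag{R5}$$
The last three rows are present only if $T$ includes TC, Repl and Coll, respectively.

| $f(\bar x)$ | $\theta_f(z,\bar x)$ | Clauses |
|---|---|---|
| $\mathsf o$ | $\bot$ | none |
| $\mathsf{suc}(a)$ | $z\mathrel\varepsilon a\vee\forall u\,(u\mathrel\varepsilon z\Leftrightarrow u\mathrel\varepsilon a)$ | $a\prec\mathsf{suc}(a)$ |
| $\mathsf{nat}$ | $\mathrm{Nat}(z)$ | $\mathsf o\prec\mathsf{nat}$; $\ x\prec\mathsf{nat}\Rightarrow\mathsf{suc}(x)\prec\mathsf{nat}$ |
| $\mathsf{pair}(a,b)$ | $z=a\vee z=b$ | $a\prec\mathsf{pair}(a,b)$; $\ b\prec\mathsf{pair}(a,b)$ |
| $\mathsf{un}(a)$ | $\exists y\,(z\in y\wedge y\in a)$ | $x\prec a\Rightarrow x\prec\mathsf{un}(a)$ |
| $\mathsf{sep}(c,e,a)$ | $z\in a\wedge\mathrm{Sat}(c,z::e)$ | $x\prec a\Rightarrow x\prec\mathsf{sep}(c,e,a)$ |
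| $\mathsf{pow}(a)$ | $z\subseteq a$ | $\mathsf{sep}(c,e,a)\prec\mathsf{pow}(a)$ |
| $\mathsf{cl}(a)$ | $\forall t\,(a\subseteq t\wedge\mathrm{Trans}(t)\Rightarrow z\in t)$ | $x\prec a\Rightarrow x\prec\mathsf{cl}(a)$ |
| $\mathsf{rep}(c,e,t)$ | $\exists x{\in}t\,\forall y\,(\mathrm{Sat}(c,x::y::e)\Leftrightarrow y=z)$ | $J^+(t,y,y)\prec\mathsf{rep}(c,e,t)$ |
| $\mathsf{bnd}(t)$ | $K(z,t)$ | $J^+(t,y,y)\prec\mathsf{bnd}(t)$ |

### 2.6 Induction formulas

We use at most five formulas $\varphi_i(x,\bar p)$, where $\bar p$ lists the other free variables.

- Always: $\varphi_1:=\ x=x\ \wedge\ \forall y\,(x=y\Rightarrow y=x)\ \wedge\ \forall y\forall z\,(x=y\wedge y=z\Rightarrow x=z)$.
- With SExt: $\varphi_2:=\ \mathrm{Bis}(F)\Rightarrow\forall y\,(F(x,y)\Rightarrow x=y)$, where $F(x,y)$ is $\mathrm{Sat}(c,x::y::e)$.
- With ∈-Ind: $\varphi_3:=\ \mathrm{Prog}(F)\Rightarrow F(x)$, where $F(x)$ is $\mathrm{Sat}(c,x::e)$.
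- For large $T$: $\varphi_4:=\ \forall z\,(x=z\Leftrightarrow gx=gz)$.
- For large $T$: $\varphi_5:=\ x\prec t\Rightarrow[x\prec t]\big(\mathrm{Trans}(t)\wedge x\in t\Rightarrow gx=x\big)$.

In $\varphi_2$ and $\varphi_3$ the parameters are the variables $c,e$. In $\varphi_4$ and $\varphi_5$ they are the variables $t,y$ on which $g$ depends. Each $\varphi_i$ contributes a predicate $W_i$ and the rule
$$W_i(x,\bar p)\to\forall u\,\Big(u\prec x\Rightarrow[u\prec x]\big(W_i(u,\bar p)\Rightarrow\varphi_i(u,\bar p)\big)\Big).\tag{R6}$$

The quoted formulas are those that follow a guard in (R2), (R5), (R6) or $\varphi_5$. This completes the definition of $R_T$. It has finitely many symbols and rules.

**Lemma 4.** $R_T$ is convergent.

*Proof.* Call the term rules and the two $M$-rules of (R3) *light*. They decrease the lexicographic path order with precedence
$$M>\mathsf{lt}>\text{all remaining symbols}>1,$$
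where the arguments of $M$ are compared from the right and all others from the left. So light steps terminate.

Call an atom *inert* if it is $H(q,\beta)$ with $q$ a variable, or $H(\mathsf q_A(\dots),\mathsf{lt}(d,s,t))$ with $d$ a variable. No formula rule applies to an inert atom, and term steps keep it inert. All $H$-atoms in the three abbreviations of §2.2 are inert. They remain so in every instance of a rule, because $q$ and $d$ are bound. Assign levels to atoms as follows.

| Atom | inert | $M,K,W_i$ | $=$ | $\in$ | $\mathrm{Sat}(c,e)$ | other $H$-atoms |
|---|---|---|---|---|---|---|
| Level | 0 | 1 | 2 | 3 | $4+\mathrm{size}(c)$ | $\omega$ |

A light step replaces an atom by one atom of no greater level. Every other step replaces an atom by finitely many atoms of lower level. The multiset order on levels now gives termination.

For local confluence it suffices to consider two steps in the same atom, where the usual critical pair analysis applies. Up to exchanging $g$ and $g^{-1}$, there are two overlaps:

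- Both reducts of $g(g^{-1}(gx))$ are $gx$.
- The atom $M(z,g(g^{-1}x))$ reduces to $M(z,x)$ and to $M(g^{-1}z,g^{-1}x)$. The latter reduces to $M(g(g^{-1}z),x)$ and then to $M(z,x)$.

Rule (R4) creates no overlap, because $y$ does not unify with $J^-(t,y,x)$. Newman's lemma gives confluence. ∎

## 3. The axioms of $T$ are provable

All reasoning in this section is intuitionistic and modulo $R_T$.

**Lemma 5.** Every clause is provable. For every quoted $A$, so is $[s\prec t]A\Leftrightarrow(s\prec t\wedge A)$.

*Proof.* Instantiating $\mathrm{True}(\beta)$ at $\mathsf q_A(\bar x)$ gives $H(\mathsf q_A(\bar x),\beta)\Leftrightarrow A$. This proves the second claim.

Instantiating it at $\mathsf k(\beta')$ gives $\mathrm{True}(\beta\cdot\beta')\Leftrightarrow\mathrm{True}(\beta')$. So True is closed under products, and $\mathrm{True}(1)$ is trivial. If $d_1,\dots,d_n$ witness the premises of a clause $\kappa$, then by (G3) the term $\mathsf r_\kappa(\bar x,\bar d)$ witnesses its conclusion. ∎

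**Lemma 6 (induction).** For each $\varphi=\varphi_i$, with parameters fixed, the following is provable:
$$\forall x\,\big((\forall u{\prec}x\ \varphi(u))\Rightarrow\varphi(x)\big)\Rightarrow\forall x\,\varphi(x).$$

*Proof.* By (R6) and Lemma 5,
$$W(x)\Leftrightarrow\forall u{\prec}x\,(W(u)\Rightarrow\varphi(u)).$$
Assume the premise of the lemma. Suppose $W(x)$ and $u\prec x$. Transitivity of $\prec$ gives $W(u)$, and hence $\varphi(u)$. By the premise, $W(x)\Rightarrow\varphi(x)$ therefore holds for every $x$. The displayed equivalence now gives $W(x)$ for every $x$, and so $\varphi(x)$. ∎

**Equality.** By (R2) and Lemma 5,
$$x=y\iff(\forall u\mathrel\varepsilon x\ \exists v\mathrel\varepsilon y\ u=v)\wedge(\forall v\mathrel\varepsilon y\ \exists u\mathrel\varepsilon x\ u=v).\tag{1}$$
Suppose $\varphi_1(u)$ for all $u\prec x$, and so for all $u\mathrel\varepsilon x$. We derive $\varphi_1(x)$ from (1).

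- For reflexivity, match each $u\mathrel\varepsilon x$ with itself.
- For symmetry, reverse each equation $u=v$ in (1), using $\varphi_1(u)$.
- For transitivity, suppose $x=y$ and $y=z$. Starting from either $u\mathrel\varepsilon x$ or $w\mathrel\varepsilon z$, (1) supplies a chain $u=v$, $v=w$ with $u\mathrel\varepsilon x$, $v\mathrel\varepsilon y$, $w\mathrel\varepsilon z$. Then $\varphi_1(u)$ gives $u=w$.

By Lemma 6, $=$ is an equivalence relation. It now follows from (R1) and (1) that $u\mathrel\varepsilon x$ implies $u\in x$, that $\in$ respects $=$ in both arguments, and that Extensionality holds. Hence every $\mathcal L$-formula respects $=$.

**Set existence.** Rule (R5) gives
$$z\mathrel\varepsilon f(\bar x)\iff z\prec f(\bar x)\wedge\theta_f(z,\bar x).\tag{2}$$
Suppose $\theta_f$ is congruent to an $\mathcal L$-formula. Then $z\in f(\bar x)$ implies $\theta_f(z,\bar x)$. For the converse it suffices, given $\theta_f(z,\bar x)$, to find $v\prec f(\bar x)$ with $z=v$. We do this for each axiom.

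- *Pairing.* Take $v$ to be $a$ or $b$.
- *Separation.* Take $c$ to be the closed code of the given formula. If $z\in a$, then $z=v$ for some $v\mathrel\varepsilon a$, and $v\prec\mathsf{sep}(c,e,a)$.
- *Union.* If $z\in y\in a$, then $y=y'$ with $y'\mathrel\varepsilon a$, and $z=v$ with $v\mathrel\varepsilon y'$. So $v\prec a$ and $v\prec\mathsf{un}(a)$.
- *Powerset.* If $z\subseteq a$, let $v$ be the $\mathsf{sep}$-term for $\{u\in a\mid u\in z\}$. Then $z=v$ by Extensionality, and $v\prec\mathsf{pow}(a)$.

*TC.* If $v\mathrel\varepsilon a$, then $v\mathrel\varepsilon\mathsf{cl}(a)$ by (2). So $a\subseteq\mathsf{cl}(a)$. If $z\in y\in\mathsf{cl}(a)$, there are $v\mathrel\varepsilon y'\mathrel\varepsilon\mathsf{cl}(a)$ with $z=v$. Then $v\prec\mathsf{cl}(a)$, and $\theta_{\mathsf{cl}}(y',a)$ implies $\theta_{\mathsf{cl}}(v,a)$. Hence $z\in\mathsf{cl}(a)$.

*Infinity.* By (2), $\mathsf o$ is empty. Sets with the same $\varepsilon$-members are equal by (1), so $z\in\mathsf{suc}(a)$ implies $z\in a\vee z=a$. Conversely, by (2), $a$ and every $v\mathrel\varepsilon a$ are $\varepsilon$-members of $\mathsf{suc}(a)$. Thus $\mathsf{suc}(a)$ is a successor of $a$. Again by (2), $\mathsf o\mathrel\varepsilon\mathsf{nat}$, and $v\mathrel\varepsilon\mathsf{nat}$ implies $\mathsf{suc}(v)\mathrel\varepsilon\mathsf{nat}$. Extensionality gives $\mathrm{Ind}(\mathsf{nat})$.

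**∈-Ind.** Apply Lemma 6 to $\varphi_3$, with $c$ the closed code of $F$. If $F$ holds for all $u\prec x$, then it holds for all $z\in x$, since each such $z$ equals some $u\mathrel\varepsilon x$. Then $\mathrm{Prog}(F)$ gives $F(x)$.

**SExt.** Apply Lemma 6 to $\varphi_2$, with $c$ the closed code of $F$. Assume $\mathrm{Bis}(F)$ and $F(x,y)$. Suppose $x'\in x$ and $F(x',y')$. Then $x'=u$ for some $u\mathrel\varepsilon x$, so $F(u,y')$. The induction hypothesis gives $u=y'$, and hence $x'=y'$. The two halves of $\mathrm{Bis}(F)$ therefore yield $x\subseteq y$ and $y\subseteq x$, so $x=y$.

It remains to treat large $T$.

**Lemma 7.** The following are provable, with $gx=J^+(t,y,x)$:

1. $F(x_1,\dots,x_k)\Leftrightarrow F(gx_1,\dots,gx_k)$, for each $\mathcal L$-formula $F$ with all free variables shown;
2. $\mathrm{Trans}(t)\wedge x\in t\Rightarrow gx=x$.

*Proof.* By (R3), $M(gu,gx)\equiv M(u,x)$. The two clauses of §2.4 give $gu\prec gx\Leftrightarrow u\prec x$. Hence
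$$gu\mathrel\varepsilon gx\Leftrightarrow u\mathrel\varepsilon x.$$
Also $v\equiv g(g^{-1}v)$, so $Qv\,A(v)$ is equivalent to $Qu\,A(gu)$ for every formula $A$ and either quantifier $Q$.

Consequently $gx=gz$ is equivalent to
$$(\forall u\mathrel\varepsilon x\ \exists v\mathrel\varepsilon z\ gu=gv)\wedge(\forall v\mathrel\varepsilon z\ \exists u\mathrel\varepsilon x\ gu=gv).$$
If $\varphi_4(u)$ holds for all $u\prec x$, this is equivalent to $x=z$. So Lemma 6 proves $\forall x\,\varphi_4$, which is claim 1 for $=$. The case of $\in$ follows from (R1), and the general case follows by induction on $F$.

Next we prove $\forall x\,\varphi_5$ by Lemma 6. Assume $x\prec t$, $\mathrm{Trans}(t)$ and $x\in t$. Every $u\mathrel\varepsilon x$ satisfies $u\prec t$ and $u\in t$, so $gu=u$ by the induction hypothesis. The $\varepsilon$-members of $gx$ are the $gu$ with $u\mathrel\varepsilon x$. Hence $gx=x$ by (1).

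Finally, let $t$ be transitive and $x\in t$. Take $v\mathrel\varepsilon t$ with $x=v$. Then $\varphi_4$ and $\varphi_5$ give $gx=gv=v=x$. ∎

**Coll and Repl.** Assume $\forall x{\in}a\,\exists y\,F(x,y,\bar p)$. By Pairing, Union and TC, take a transitive $t$ that has $a$ and all of $\bar p$ as elements. Let $x\in a$ and $F(x,y,\bar p)$, and put $g=J^+(t,y,\cdot)$. Lemma 7 gives $F(gx,gy,g\bar p)$, $gx=x$ and $g\bar p=\bar p$. Therefore
$$F(x,gy,\bar p),\qquad\text{where } gy \text{ is the term } J^+(t,y,y).$$

For Coll, we have $gy\prec\mathsf{bnd}(t)$ and $K(gy,t)\equiv\top$. So $gy\in\mathsf{bnd}(t)$ by (2), and $\mathsf{bnd}(t)$ is the required set.

For Repl, let $c,e$ code $F$ and $\bar p$. The uniqueness assumption gives $\theta_{\mathsf{rep}}(gy,c,e,t)$. Since $gy\prec\mathsf{rep}(c,e,t)$, we get $gy\in\mathsf{rep}(c,e,t)$.

We have shown that $T\vdash A$ implies $\vdash_{R_T}A$.

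## 4. Conservativity

### 4.1 Kripke models with automorphisms

In this subsection $S$ is any $\mathcal L$-theory containing IZ. It may contain excluded middle.

For tuples $\bar x,\bar y$ of equal length, let $E_0(s;\bar x;\bar y)$ be the conjunction, over all $i,j$, of
$$x_i\in x_j\Leftrightarrow y_i\in y_j,\qquad x_i=x_j\Leftrightarrow y_i=y_j,\qquad x_i\in s\Rightarrow x_i=y_i.$$
Define
$$\begin{aligned}
E_{n+1}(s;\bar x;\bar y)&:=E_n(s;\bar x;\bar y)\wedge\forall u\exists v\,E_n(s;\bar xu;\bar yv)\wedge\forall v\exists u\,E_n(s;\bar xu;\bar yv),\\
\mathrm{Cov}_n(s,b)&:=\forall y\,\exists y'\,(y'\in b\wedge E_n(s;y;y')).
\end{aligned}$$
Both families become stronger as $n$ grows. By induction on $n$, the formula $E_n$ is preserved when coordinates are simultaneously permuted, repeated or deleted.

**Lemma 8.** For each $n$, IZ + Coll proves $\forall s\exists b\,\mathrm{Cov}_n(s,b)$.

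*Proof.* Fix $s$. By recursion on $n$ in the metatheory, we define sets $Y_{n,k}$ and definable maps $\mathrm{tp}_n$ from $k$-tuples to $Y_{n,k}$.

Let $\mathrm{tp}_0(\bar x)$ be the finite tuple of all the sets $\{0\mid x_i\in x_j\}$, $\{0\mid x_i=x_j\}$ and $s\cap\{x_i\}$. It lies in a finite product $Y_{0,k}$ of copies of $\mathcal P(\{0\})$ and $\mathcal P(s)$. Put
$$\mathrm{tp}_{n+1}(\bar x)=\big(\mathrm{tp}_n(\bar x),\ \{r\in Y_{n,k+1}\mid\exists u\ r=\mathrm{tp}_n(\bar xu)\}\big).$$
This lies in $Y_{n+1,k}=Y_{n,k}\times\mathcal P(Y_{n,k+1})$. By induction on $n$, the equation $\mathrm{tp}_n(\bar x)=\mathrm{tp}_n(\bar y)$ implies $E_n(s;\bar x;\bar y)$.

By Separation, $X=\{r\in Y_{n,1}\mid\exists y\ r=\mathrm{tp}_n(y)\}$ is a set. Collection gives $b$ such that each $r\in X$ is $\mathrm{tp}_n(y')$ for some $y'\in b$. Then $\mathrm{Cov}_n(s,b)$. ∎

A *world* is a pair $(D,\Gamma)$. Here $D$ is a nonempty countable set of constants, drawn from a fixed uncountable stock. The set $\Gamma\supseteq S$ is a consistent, deductively closed set of $\mathcal L(D)$-sentences. It must contain a disjunct of each of its disjunctions, and an instance in $D$ of each of its existential sentences.

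We use the saturation lemma from the completeness proof for Kripke semantics [17, Ch. 2]: if a countable set of sentences containing $S$ does not prove $A$, then it extends to a world, over a larger set of constants, that omits $A$. The union of an increasing sequence of worlds is a world.

An *equipment* of a world consists of the following partial data. Items 2 and 3 are present only when $S$ contains Coll.

1. For each theorem $\forall\bar x\exists w\,\chi(\bar x,w)$ of $S$, a partial function $h_\chi$ on tuples from $D$, with $\chi(\bar a,h_\chi(\bar a))\in\Gamma$ wherever it is defined.
2. A partial function $B$ on $D$, with $\mathrm{Cov}_n(s,B(s))\in\Gamma$ for all $n$ and all $s\in\operatorname{dom}B$.
3. For some pairs $(s,y)$ with $s\in\operatorname{dom}B$, a partial injection $j=j_{s,y}$ of $D$. It must be defined at $y$, and $\Gamma$ must contain $j(y)\in B(s)$ and all sentences $E_n(s;\bar x;j\bar x)$ with $\bar x$ from $\operatorname{dom}j$.

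The equipment is *full* if all $h_\chi$ and $B$ are total, and every $j_{s,y}$ is present and is a permutation of $D$. The assignments $h_\chi$, $B$ and $(s,y)\mapsto j_{s,y}$ need not respect the predicate $=$.

**Lemma 9.** An equipped world omitting an $\mathcal L(D)$-sentence $A$ extends, with all its data, to a fully equipped world omitting $A$.

*Proof.* We first show how to supply one missing value. For $h_\chi$, use a witness already in $D$. In the other cases, take a fresh constant $c$ and make one of the following moves:

- (a) set $B(s)=c$;
- (b) when $B(s)$ is defined, start $j_{s,y}$ as $\{y\mapsto c\}$;
- (c) for $u\notin\operatorname{dom}j$, set $j(u)=c$;
- (d) for $v\notin\operatorname{ran}j$, set $j(c)=v$.

Freshness preserves injectivity. Let $\Delta$ be the set of new sentences that item 2 or 3 now requires. Each finite part of $\Delta$ follows from a single sentence $\delta(c)$ of the respective form
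$$\mathrm{Cov}_n(s,c),\qquad c\in B(s)\wedge E_n(s;y;c),\qquad E_n(s;\bar xu;(j\bar x)c),\qquad E_n(s;\bar xc;(j\bar x)v),$$
where $\bar x$ comes from the old domain of $j$.

In each case $\exists w\,\delta(w)\in\Gamma$. For (a) this is Lemma 8. For (b) it follows from $\mathrm{Cov}_n(s,B(s))$. For (c) and (d) it follows from $E_{n+1}(s;\bar x;j\bar x)$. Since $c$ is fresh, $\Gamma\cup\Delta\nvdash A$. The saturation lemma gives a larger equipped world that omits $A$ and has the desired value.

Each stage has countably many missing values. Dovetail these tasks over $\omega$ stages and take the union. ∎

Suppose $S\nvdash A$. Starting with the empty equipment, choose a fully equipped world omitting $A$. Its fully equipped extensions $w=(D_w,\Gamma_w,\dots)$, ordered by extension of all data, form a Kripke model. An atom is forced at $w$ when it belongs to $\Gamma_w$. For every $\mathcal L(D_w)$-sentence $F$,
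$$w\Vdash F\iff F\in\Gamma_w.\tag{3}$$
This is the usual induction on $F$. In the cases of $\Rightarrow$ and $\forall$, the saturation lemma gives a world containing a counterexample. That world inherits the equipment of $w$, and Lemma 9 completes the equipment while keeping the counterexample.

We shall also need a classical consequence.

**Lemma 10.** If $\mathrm{ZF}\nvdash A$, then $\mathrm{ZF}+\neg A$ has a model $N$ with the following property.

> (★) For each $s\in N$ there is $b\in N$ such that, for each $y\in N$, some automorphism $j$ of $N$ fixes every $N$-element of $s$ and satisfies $N\models j(y)\in b$.

*Proof.* Take a fully equipped world for $S=\mathrm{ZF}$ that omits $A$. By excluded middle, $\Gamma$ is a complete Henkin theory. Let $N$ be its term model. By the sentences $E_0$, each permutation $j_{s,y}$ induces an automorphism of $N$ fixing the elements of $s$. Take $b=B(s)$. ∎

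### 4.2 Interpreting the rewrite rules

Suppose $T\nvdash A$, and take the Kripke model above for $S=T$. We expand it to all sorts, so that term rules hold as identities and formula rules as forced equivalences.

At a node $w$, interpret the sorts as follows.

- Set is $D_w$, and Env is the set of infinite sequences from $D_w$.
- Idx is $\mathbb N$, and Code is the set of closed codes.
- Bool and Cert are singletons.
- Pred is the set of upward closed sets of nodes $\ge w$.

The transition maps are restrictions on Pred and inclusions elsewhere. Lookup and $::$ have their usual meaning, and $\mathsf{nil}$ is a fixed sequence from the root. The atom $\mathrm{Sat}(c,e)$ is forced when the formula coded by $c$ is forced under $e$. This validates §2.1.

Let $w\Vdash H(q,\beta)$ iff $w\in q$. Then $\mathrm{True}(\beta)$ and $s\prec t$ are always forced. Let $\mathsf k(\beta)$ be the set of all nodes $\ge w$. This validates (G1) and (G3).

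Interpret $M$ as $\in$, so that $\varepsilon$ is also $\in$. Let every $W_i$ be always true.

If $T$ includes Coll, put $J^\pm(t,y,x)=j_{t,y}^{\pm1}(x)$ and $\mathsf{bnd}(t)=B(t)$, and let $K(z,t)$ mean $z\in B(t)$. If $T$ is large without Coll, put $J^\pm(t,y,x)=x$. In both cases $g$ is a permutation of each domain that preserves $\in$ and $=$, and $x\in t\Rightarrow gx=x$ is forced. Rules (R3) and (R4) hold.

For every other set former, read $\varepsilon$ as $\in$ and $\mathrm{Sat}$ as the coded formula. Then, for each closed code if $f$ takes one, $T$ proves
$$\exists w\,\forall z\,(z\in w\Leftrightarrow\theta_f(z,\bar x)).$$
For $\mathsf{rep}$, apply Repl to $\{x\in t\mid\exists!y\,F\}$ and then use Separation. The other cases are immediate from the axioms. Interpret $f$ by the corresponding $h_\chi$, applied to its set arguments and the finitely many relevant entries of $e$.

Finally, by induction on the nesting of quotations, put
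$$\mathsf q_A(\bar a)=\{w'\ge w\mid w'\Vdash A(\bar a)\}.$$
This validates (G2) and makes $[s\prec t]A$ equivalent to $A$. So (R5) holds by the choice of the set formers. Rules (R1) and (R2) follow from the equality axioms and Extensionality.

Each $\varphi_i$ that is present is forced for all arguments. For $i\le3$ this is because its instances are theorems of $T$. For $i=4,5$ it follows from the properties of $g$ just noted. Hence both sides of (R6) are always forced.

Congruent formulas are therefore forced at the same nodes, so deduction modulo $R_T$ is sound for this model. By (3), the root does not force the given sentence $A$. Thus $\nvdash_{R_T}A$. This proves part 2 of Theorem 1.

## 5. Strong normalization

Fix a model $N$ of $U$, satisfying (★) if $T$ is large. We show that $N$ satisfies "$\pi$ is SN" for every proof $\pi$ modulo $R_T$. Part 3 of Theorem 1 then follows from the completeness theorem, or from Lemma 10 in the large case.

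Reduction is finitely branching. So "$\pi$ is SN" is equivalent, provably in Z, to the $\Sigma^0_1$ statement that the lengths of reductions from $\pi$ are bounded. This gives the last sentence of Theorem 1.

### 5.1 Premodels over a possibly nonstandard model

Let $\Lambda$ be the set of proof terms in the sense of $N$, coded by its natural numbers. Substitution, $\triangleright^*$ and SN are understood in $N$.

A *value* is any subset of $\Lambda$, whether or not $N$ can define it. For a value $X$, put
$$X^\sharp=\{\pi\in\mathrm{SN}\mid\text{every introduction $v$ with $\pi\triangleright^*v$ belongs to }X\}.$$
This set contains the proof variables and is closed under $\triangleright^*$. Define $\top=\{I\}$, $\bot=\emptyset$, and
$$\begin{aligned}
X\Rightarrow Y&=\{\lambda\alpha.\pi\mid\pi[\sigma/\alpha]\in Y^\sharp\text{ for all }\sigma\in X^\sharp\},\\
X\wedge Y&=\{\langle\pi,\sigma\rangle\mid\pi\in X^\sharp,\ \sigma\in Y^\sharp\},\\
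X\vee Y&=\{\mathrm{inl}\,\pi\mid\pi\in X^\sharp\}\cup\{\mathrm{inr}\,\sigma\mid\sigma\in Y^\sharp\},\\
\forall\mathcal X&=\{\lambda x.\pi\mid\pi[t/x]\in X^\sharp\text{ for all terms $t$ of the sort of $x$ and all }X\in\mathcal X\},\\
\exists\mathcal X&=\{\langle t,\pi\rangle\mid\pi\in X^\sharp\text{ for some }X\in\mathcal X\},
\end{aligned}$$
where $\mathcal X$ is a nonempty set of values.

Suppose that sorts are interpreted by nonempty domains, function symbols by functions, and predicate symbols by functions into values. Then each formula has a value $[\![A]\!]_\nu$ under each assignment $\nu$. The interpretation is a *premodel* of $R$ if the two sides of every rule always have the same interpretation. Congruent formulas then have equal values.

The next lemma is the adequacy lemma of [6]. We give the proof because it must avoid induction in $N$ on properties that $N$ cannot define.

**Lemma 11.** If $R$ has a premodel over $N$, then every proof modulo $R$ is SN in $N$.

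*Proof.* Let $\eta$ be an elimination whose immediate proof subterms are SN. A *root reduct* of $\eta$ is a term obtained by reducing inside those subterms and then contracting at the root. Two facts are provable in Z, and so hold in $N$:

- If all root reducts of $\eta$ are SN, then $\eta$ is SN. Indeed, an infinite reduction must eventually contract at the root.
- Every reduction from $\eta$ to an introduction passes through a root reduct.

Consequently, for every value $Y$,
$$\text{if all root reducts of $\eta$ lie in $Y^\sharp$, then }\eta\in Y^\sharp.\tag{4}$$

Let $\pi$ prove $\Gamma\vdash_RA$. Let $\nu$ be any assignment. Let $\xi$ substitute arbitrary terms of $N$ for individual variables, and an element of $[\![B]\!]_\nu^\sharp$ for each hypothesis $\alpha:B$ of $\Gamma$. We show that $\pi\xi\in[\![A]\!]_\nu^\sharp$, by induction on the given finite derivation. Hypotheses and conversions are immediate.

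In every other case, the immediate proof subterms of $\pi\xi$ are SN by the induction hypothesis. For a subterm under a binder, substitute the bound variables for themselves and use that domains are nonempty.

*Introductions.* The term $\pi\xi$ is SN, and its reducts arise by reducing its subterms. The induction hypothesis says that $\pi\xi$ satisfies the defining condition of $[\![A]\!]_\nu$. For $\exists$, use the value under $\nu$ of the witness term. The defining condition passes to reducts, because reduction commutes with substitution and each $X^\sharp$ is closed under reduction.

*Eliminations.* By (4) it suffices to examine root reducts. Let $B$ be the main premise. In a root reduct, the proof of $B$ has been reduced to an introduction, which belongs to $[\![B]\!]_\nu$ by the induction hypothesis.

- For $\Rightarrow$, $\wedge$ and $\forall$, the definition of $[\![B]\!]_\nu$ puts the root reduct in $[\![A]\!]_\nu^\sharp$. For $\Rightarrow$ we also use the induction hypothesis for the minor premise.
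- For $\vee$ and $\exists$, that definition supplies an admissible substitute for the discharged hypothesis. For $\exists$ it also supplies a value for the eigenvariable. Apply the induction hypothesis to the relevant branch, with $\xi$ and $\nu$ extended accordingly. The root reduct is a reduct of the resulting term, and so lies in $[\![A]\!]_\nu^\sharp$.
- For $\bot$ there are no root reducts.

Taking $\xi$ to be the identity proves the lemma. ∎

Let $C$ be the power set of $\Lambda$ in $N$. We identify its elements with values and call them *internal*. On internal values, the operations above agree with the same definitions carried out in $N$. So a formula whose atoms have $N$-definable interpretations, and whose quantifiers range over $N$-definable domains, has an internal value. That value depends $N$-definably on the free variables.

### 5.2 Names

In this subsection we work inside $N$, using only Z.

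A *node* is a natural number or a function with values in $C$. Put ${\downarrow}n=\{0,\dots,n-1\}$ for a natural number, and ${\downarrow}a=\operatorname{dom}a$ for a function. The only object of both kinds is $0=\emptyset$, where the two definitions agree. Write $u<a$ for $u\in{\downarrow}a$.

A set of nodes is *closed* if it is downward closed under $<$, and $<$ is transitive and well-founded on it. A *name* is an element of a closed set.

The relation $<$ is transitive on names. It is also well-founded on names: in a nonempty class of names, an element $a$ is either minimal or has a minimal element of the class in ${\downarrow}a$. We obtain the following facts.

- Every downward closed set of names is closed. In particular, ${\downarrow}a$ is closed for every name $a$. The set $\omega$ is closed as well.
- If $X$ is closed, every function $a:X\to C$ is a name. Indeed $a\notin X$, since otherwise $a<a$, and so $X\cup\{a\}$ is closed.
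- Class functions from names, or pairs of names, into $C$ can be defined by recursion on $<$. On a closed set $X$, the solution is the union of all partial solutions. It is a subset of $X\times C$ or $X^2\times C$, so Replacement is not needed. Solutions on different closed sets agree by uniqueness.

### 5.3 The premodel

Below, "definable" means definable in $N$.

**Step 1: guards.** Interpret Set by the names of $N$. Interpret Bool by $\{0,1\}$, with $\cdot$ as multiplication and $\mathsf{same}$ as the identity test. Let Cert consist of $0$ and the pairs $(u,v)$ of names with $u<v$. Put $\mathsf{lt}(d,u,v)=1$ iff $d=(u,v)$.

Let Pred consist of the functions $\{0,1\}\to C$, and put $[\![H(q,\beta)]\!]=q(\beta)$. The values $\tau_\beta=[\![\mathrm{True}(\beta)]\!]$ are internal. Put $\mathsf k(\beta')(\beta)=\tau_{\beta\beta'}$. Then (G1) holds, and $[\![u\prec v]\!]$ is definable without parameters.

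Put
$$G_0=\exists\{\tau_0\wedge\emptyset\},\qquad G(X)=\exists\{\tau_0\wedge\emptyset,\ \tau_1\wedge X\}.$$
Until Step 7, we evaluate guarded formulas by the convention
$$[\![\,[s\prec t]A\,]\!]=\begin{cases}G([\![A]\!])&\text{if }s<t,\\ G_0&\text{otherwise.}\end{cases}\tag{5}$$
Thus the value of $A$ is needed only when $s<t$. Step 7 will show that (5) is the actual value.

**Step 2: $M$, $=$ and $\in$.** Define $\mu(z,a)=[\![M(z,a)]\!]$ as follows. If $z\not<a$, it is $G_0$. If $z<a$ and $a$ is a function, it is $a(z)$. For natural numbers $i\le n$, put
$$\mu(i,n+1)=G([\![\theta_{\mathsf{suc}}(i,n)]\!]).$$
The right side involves only $\mu(\cdot,i)$ and $\mu(\cdot,n)$, so this is a recursion on $n$ inside $N$.

By (5), the value of the right side of (R2) depends on $[\![u=v]\!]$ only for $u<x$ and $v<y$. So (R2) defines $[\![x=y]\!]$ by recursion inside $N$. Then (R1) defines $[\![x\in y]\!]$. All three functions are definable without parameters.

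**Step 3: codes.** Interpret Idx by the standard natural numbers and Code by the standard closed codes. Interpret Env by all external infinite sequences of names, with $\mathsf{nil}$ constantly $0$. Let $[\![\mathrm{Sat}(c,e)]\!]$ be the value under $e$ of the formula coded by $c$. The rules of §2.1 hold. For fixed $c$, this value is a definable function of finitely many entries of $e$.

Give $K$ the constant value $\top$. Then (R4) holds.

**Step 4: automorphisms.** Suppose $T$ is large. For each name $t$, apply (★) to $s=\omega\cup{\downarrow}t$, and choose a set $b_t$ and automorphisms $j_{t,y}$ as provided there. Put
$$J^\pm(t,y,x)=j_{t,y}^{\pm1}(x).$$
Each $j=j_{t,y}$ permutes the names and preserves $<$. It fixes every natural number of $N$. Hence, by Extensionality, it fixes every element of $C$. Since the functions of Step 2 are definable without parameters,
$$\mu(jz,jx)=\mu(z,x),\qquad[\![jx=jz]\!]=[\![x=z]\!].\tag{6}$$
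So (R3) holds. Moreover,
$$j_{t,y}(x)=x\quad\text{whenever }x<t.\tag{7}$$
Let $X_t$ be the downward closure, formed in $N$, of the set of names in $b_t$. It is a closed set, and it contains $j_{t,y}(y)$ for every name $y$.

**Step 5: set formers.** Put $\mathsf o=0$, and $\mathsf{suc}(n)=n+1$ for natural numbers $n$ of $N$. In all other cases, let $f(\bar x)$ be the function
$$z\mapsto G([\![\theta_f(z,\bar x)]\!])$$
on the following closed set.

| $f(\bar x)$ | Domain |
|---|---|
| $\mathsf{nat}$ | $\omega$ |
| $\mathsf{suc}(a)$ | ${\downarrow}a\cup\{a\}$ |
| $\mathsf{pair}(a,b)$ | ${\downarrow}a\cup{\downarrow}b\cup\{a,b\}$ |
| $\mathsf{un}(a)$, $\mathsf{sep}(c,e,a)$, $\mathsf{cl}(a)$ | ${\downarrow}a$ |
| $\mathsf{pow}(a)$ | ${\downarrow}a\cup C^{{\downarrow}a}$ |
| $\mathsf{rep}(c,e,t)$, $\mathsf{bnd}(t)$ | $X_t$ |

The formulas $\theta_f$ use only symbols interpreted in Steps 1–3. For fixed $\bar x$, the displayed function is therefore definable with parameters. It exists in $N$ by Separation, and it is a name. Rule (R5) holds by (5) and the definition of $\mu$.

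The table and Step 4 show that every clause is true when $\prec$ is read as $<$. For a clause $\kappa$, put $\mathsf r_\kappa(\bar x,\bar d)=(s,t)$ if all $\mathsf{lt}(d_i,s_i,t_i)$ equal $1$, and $\mathsf r_\kappa(\bar x,\bar d)=0$ otherwise. This lies in Cert because the clause is true. Rule (G3) holds.

**Step 6: the predicates $W_i$.** For each fixed value of $\bar p$, the map $x\mapsto[\![\varphi_i(x,\bar p)]\!]$ is definable with parameters.

- For $i=1,2,3$ this follows from Steps 2 and 3.
- For $i=4$, by (6), the value equals that of $\forall z\,(x=z\Leftrightarrow x=z)$.
- For $i=5$, by (5) and (7), the value is unchanged when $gx=x$ is replaced by $x=x$.

So the automorphisms, which $N$ cannot define, disappear from these values. By (5), the right side of (R6) depends on $[\![W_i(u,\bar p)]\!]$ only for $u<x$. For each $\bar p$, rule (R6) thus defines internal values $[\![W_i(x,\bar p)]\!]$ by recursion inside $N$.

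**Step 7: quotations.** The quoted formulas are
$$u=v,\qquad[v\prec y]\,u=v,\qquad\theta_f,\qquad W_i\Rightarrow\varphi_i,\qquad \mathrm{Trans}(t)\wedge x\in t\Rightarrow gx=x.$$
By the preceding steps, each has an internal value under each assignment. We may therefore define an element of Pred by
$$\mathsf q_A(\bar x)(0)=\emptyset,\qquad\mathsf q_A(\bar x)(1)=[\![A]\!].$$
As $d$ ranges over Cert, $\mathsf{lt}(d,s,t)$ takes the value $0$, at $d=0$. It takes the value $1$ exactly when $s<t$. Hence the actual value of the formula abbreviated by $[s\prec t]A$ is the one given in (5). All values computed above are thus actual values, and (G2) holds.

Every rule has now been verified, so we have a premodel over $N$. Lemma 11 completes the proof of Theorem 1. ∎

## 6. Optimality, Choice and the continuum hypothesis

Modulo a confluent system, reduction preserves the sequent proved, and a normal proof without hypotheses ends with an introduction [6]. Hence:

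> (†) If a theory has a confluent presentation in which every theorem has a normal proof, then it is consistent and has the disjunction property.

For the same reason, if ZF is 1-consistent and $\mathrm{IZF}\vdash\exists x\,A(x)$, then $\vdash_{R_{\rm IZF}}A(t)$ for some term $t$. IZF itself lacks the set existence property [11]. There is no conflict, because the symbols $\mathsf{bnd}$ and $J^\pm$ have no definitions in $\mathcal L$.

**Proof of Theorem 2.** Theorem 1 gives 1 ⇒ 2 and 2 ⇒ 3. For 3 ⇒ 1 we use two theorems of Friedman:

- ZF is conservative over IZF for $\Pi^0_2$ sentences [10].
- Every recursively enumerable extension of Heyting arithmetic with the disjunction property has the numerical existence property [9].

Assume 3. By (†), IZF is consistent, and the second theorem applies to its arithmetical consequences. Suppose $\mathrm{ZF}\vdash\exists n\,\delta(n)$ with $\delta$ primitive recursive. Then IZF proves this sentence, and so proves $\delta(\bar m)$ for some numeral $\bar m$. By consistency, $\delta(m)$ is true. ∎

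**Proof of Theorem 3.** (a) IZ + AC proves excluded middle [2, 12]. An extension with the disjunction property is therefore complete. By the Gödel–Rosser theorem, it cannot be both consistent and recursively enumerable. Now apply (†).

(b) In ZF, define $\rho(x)=x$ if $\psi$ holds or $x\in L$, and $\rho(x)=\emptyset$ otherwise. The range of $\rho$ is the whole universe if $\psi$ holds, and is $L$ otherwise. So ZF proves each axiom of $\mathrm{ZF}+\psi$ relativized to this range.

Rename the predicates $\in,=$ of $R_{\rm IZF}$ as $\in_0,=_0$. Add two rules rewriting $x\in y$ and $x=y$ to the formulas in $\in_0,=_0$ that express $\rho(x)\in\rho(y)$ and $\rho(x)=\rho(y)$. Call the resulting system $R'$.

For a formula $A$, let $A^\circ$ be obtained by putting $\neg\neg$ before every proper subformula, so that $A^{\neg\neg}=\neg\neg A^\circ$. As in [6], let $R$ be obtained from $R'$ by replacing each formula rule $l\to r$ with $l\to r^\circ$.

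*Convergence.* The proof of Lemma 4 applies to $R$, with the two new predicates at level $\omega$.

*Provability.* Suppose $\mathrm{ZF}+\psi\vdash A$. By Section 3, classical deduction modulo $R'$ proves ZF for $\in_0,=_0$. By the choice of $\rho$, it therefore proves $A$. If two formulas are congruent modulo $R'$, their translations are congruent modulo $R$. So Kolmogorov's translation of classical proofs gives $\vdash_RA^{\neg\neg}$.

*Conservativity.* Suppose $\mathrm{ZF}+\psi\nvdash A$. Lemma 9 gives a fully equipped world for this theory that omits $A$. Its set of sentences is a complete Henkin theory, so this world alone is a one-node Kripke model satisfying (3). Section 4.2 expands it to a classical model of $R_{\rm IZF}$. In this model $\psi$ holds, so $\rho$ is the identity. Interpreting $\in,=$ as $\in_0,=_0$ gives a classical model of $R'$, and hence of $R$. In it $A^{\neg\neg}$ is false. Thus $\nvdash_RA^{\neg\neg}$.

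*Normalization.* The construction of §5.3 uses only two properties of the operations on values. They are definable without parameters on internal values, and the quantifiers depend only on the set of values of their instances. Both properties persist if each operation first applies $\neg\neg$ to its arguments.

Carry out the construction with these modified operations, and interpret the two new predicates by their rules. The modified value of a formula $r$ is the ordinary value of $r^\circ$. We therefore obtain a premodel of $R$ over every model of ZF satisfying (★). By Lemmas 10 and 11, ZF proves of each proof modulo $R$ that it is SN. If ZF is 1-consistent, each of these statements is true. ∎
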